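\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Lewis Correspondence by contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Write $\Gamma=\mathrm{PSL}_2(\Z)$, with generators $S\colon z\mapsto-1/z$ and $T\colon z\mapsto z+1$. Fix a finite dimensional complex representation $(\eta,V)$ of $\Gamma$ with finite image, and an invariant norm on $V$. Let $N$ be the order of $\eta(T)$. We do not assume $\eta$ irreducible, so a subgroup of finite index is covered by the permutation representation on its cosets. Throughout,
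$$
s=\nu+\tfrac12,\qquad \sigma=\Re s>0,\qquad z=x+iy .
$$
The upper and lower half planes are $\HH^\pm$, and $\C'=\C\setminus(-\infty,0]$. A \emph{sector} is a set $\Sigma_\theta=\{z\ne0:|\arg z|\le\theta\}$ with $0<\theta<\pi$. Powers and logarithms take their principal values.

The space $\CS_{\nu,\eta}$ of \emph{Maa\ss\ cusp forms} consists of the $C^2$ functions $u\colon\HH^+\to V$ such that $\|u\|$ is square integrable on $\Gamma\backslash\HH^+$ and
$$
u(\gamma z)=\eta(\gamma)u(z)\ \ (\gamma\in\Gamma),\qquad
\Delta u=(\tfrac14-\nu^2)u,\qquad \int_0^Nu(z+t)\,dt=0,
$$
where $\Delta=-y^2(\partial_x^2+\partial_y^2)$. The space $\Psi^o_{\nu,\eta}$ of \emph{period functions} consists of the holomorphic $\psi\colon\C'\to V$ which solve the \emph{Lewis equation}
\begin{equation}\label{lewis}
\eta(T)\psi(z)=\psi(z+1)+(z+1)^{-2s}\eta(ST^{-1})\,\psi\Big(\frac z{z+1}\Big)
\end{equation}
and satisfy, for some $0<C<2\sigma$,
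\begin{equation}\label{growth}
\psi(z)=O(\min\{1,|z|^{-C}\})\quad\text{on every sector.}
\end{equation}
These are the spaces of Deitmar and Hilgert \cite{DH}, with two clarifications. First, the constant in (\ref{growth}) may depend on the sector. This is not spelled out in \cite{DH}, but it is necessary (Remark \ref{uniform}). Second, \cite{DH} also requires a linear relation between the limits of $\psi(z)+z^{-2s}\eta(S)\psi(-1/z)$ as $y\to\pm\infty$. Both limits are automatically zero (Lemma \ref{algebra}).

A cusp form has a Fourier expansion
\begin{equation}\label{u}
u(z)=\sum_{k\ne0}\sqrt y\,K_\nu(2\pi|k|y/N)\,e^{2\pi ikx/N}\,v_k .
\end{equation}
With the same coefficients one forms
\begin{equation}\label{f}
f(z)=\pm\sum_{\pm k>0}|k|^\nu e^{2\pi ikz/N}\,v_k\qquad(z\in\HH^\pm)
\end{equation}
and $\psi_u(z)=f(z)-z^{-2s}\eta(S)f(-1/z)$. For $s\notin\Z$ the \emph{Lewis transform} is
\begin{equation}\label{L}
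Lu=\frac{\pi}{c_\nu}\,\psi_u,\qquad c_\nu=\frac{2\pi^{1-s}N^\nu}{\Gamma(1-s)} .
\end{equation}
In \cite{DH} it is introduced through hyperfunctions. Proposition \ref{same} confirms that this gives the same map.

The main theorem of \cite{DH} says that $L\colon\CS_{\nu,\eta}\to\Psi^o_{\nu,\eta}$ is bijective whenever $\Re\nu>-\frac12$ and $\nu\notin\frac12+\Z$. For trivial $\eta$ the correspondence is due to Lewis \cite{Le} and Lewis and Zagier \cite{LZ}. The proof in \cite{LZ}, Chap.~I, passes in both directions through two $L$-series, their functional equations and Mellin inversion. The proof in \cite{DH} does this in one direction, and uses Bruggeman's automorphic hyperfunctions \cite{Br} and the Poisson isomorphism in the other. For $0<\sigma<1$ there is also an approach by parabolic cohomology and boundary germs \cite{BLZ2,BCP}.

We prove the theorem (Theorem \ref{main}) in Sections 2 and 3 without any of these tools. The starting point is that $u$ is an Abel integral of $f$. Inserted into an integral of Lewis, this formula produces a Cauchy integral of $f$, and that Cauchy integral yields the period function. Conversely, if $f$ comes from a period function, then moving the path in the Abel integral writes $u$ in the visibly invariant form $U(z)+\eta(S)U(-1/z)$. The scheme is
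$$
u\ \xleftarrow{\ \text{Abel integral}\ }\ f\ \xrightarrow{\ \text{Cauchy integral}\ }\ \psi .
$$

Several ingredients are borrowed. The algebra in Lemma \ref{algebra} is from \cite{LZ}, \S I.2. The integral (\ref{H}) is, up to a power of $|\xi|$, that of \cite{Le} and \cite{LZ}, \S\S II.1--2, and Lemma \ref{cauchy} is related to the incomplete gamma expansion of \cite{LZ}, \S II.3. The function $U$ is essentially the transverse Poisson transform of Bruggeman, Lewis and Zagier \cite{BLZ1}, and the splitting of $u$ has a counterpart for boundary germs in \cite{BLZ2}. What this note adds is the direct link between these objects through the Abel integral. No result of those papers is assumed.

Section 5 is a complement. It treats the second result of \cite{DH}, which describes period functions on the positive axis. For $\Re\nu<0$ that statement needs a correction, which we supply.

\section{Periodic functions}

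For $\phi\colon\C\setminus\R\to V$ put
$$
(\phi|T)(z)=\eta(T)^{-1}\phi(z+1),\qquad(\phi|S)(z)=z^{-2s}\eta(S)\phi(-1/z),
$$
and let words in $S$ and $T$ act letter by letter from left to right. Then (\ref{lewis}) reads $\psi=\psi|T+\psi|TST$. We call $\phi$ \emph{periodic} if $\phi|T=\phi$.

\begin{lemma}\label{algebra} {\rm (cf.\ \cite{LZ}, \S I.2)}
\begin{enumerate}
\item[{\rm(a)}] If $f$ is periodic, then $f-f|S$ solves (\ref{lewis}) on $\C\setminus\R$.
\item[{\rm(b)}] If $\psi\in\Psi^o_{\nu,\eta}$, then $\psi+\psi|S$ is periodic and tends to $0$ as $|y|\to\infty$, uniformly in $x$.
\item[{\rm(c)}] For $s\notin\Z$, the equation $\psi=f-f|S$ is equivalent to $\psi+\psi|S=g$, where
\begin{equation}\label{g}
g:=(1-e^{\mp2\pi is})f\quad\text{on }\HH^\pm .
\end{equation}
\end{enumerate}
\end{lemma}

\prf
In $\Gamma$ we have $S^2=1$ and $TSTST=S$. On $\HH^\pm$ we have $\log z+\log(-1/z)=\pm\pi i$ and $\log(z+1)+\log\frac z{z+1}=\log z$. Hence
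$$
\phi|SS=e^{\mp2\pi is}\phi,\qquad\phi|TSTST=\phi|S .
$$
The first identity gives (c). For (a), the function $\psi=f-f|S$ has $\psi|T=f-f|ST$ and $\psi|TST=f|ST-f|S$, and these add up to $\psi$. For (b), apply $|ST$ to the Lewis equation. This gives $\psi|ST=\psi|TST+\psi|S=\psi-\psi|T+\psi|S$, which is the periodicity. On the strip $0\le x\le1$ the decay follows from (\ref{growth}).
\qed

Call a sequence $(v_k)_{k\ne0}$ in $V$ \emph{admissible} if $\eta(T)v_k=e^{2\pi ik/N}v_k$ and $v_k=O(e^{\varepsilon|k|})$ for every $\varepsilon>0$. We recall the standard facts on the two Fourier expansions.

The series (\ref{f}) with admissible coefficients are exactly the periodic holomorphic functions on $\C\setminus\R$ which tend uniformly to $0$ as $|y|\to\infty$. Since $K_\nu(t)\sim\sqrt{\pi/2t}\,e^{-t}$, the corresponding series (\ref{u}) converges. It satisfies $\Delta u=(\frac14-\nu^2)u$ and $u(z+1)=\eta(T)u(z)$, and $f,f',u,u_x$ decay exponentially as $|y|\to\infty$. Conversely, separation of variables expands each cusp form in the form (\ref{u}) (see \cite{Iw}, Chap.~3), and convergence for all $y>0$ makes its coefficients admissible. So $\CS_{\nu,\eta}$ consists of the series (\ref{u}) with admissible coefficients for which
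\begin{equation}\label{S}
u(-1/z)=\eta(S)u(z).
\end{equation}

\begin{lemma}\label{abellemma} {\rm (Abel integral)}
Let $u$ and $f$ have the same admissible coefficients, and put $\kappa=\pi^sN^{-\nu}/\Gamma(s)$. Then
\begin{equation}\label{abel}
u(x+iy)=\kappa\,y^{1-s}\int_y^\infty\big(f(x+it)-f(x-it)\big)(t^2-y^2)^{s-1}\,dt .
\end{equation}
The same formula holds with $u_x$ and $f'$ in place of $u$ and $f$.
\end{lemma}

\prf
For $a,y>0$ and $\Re s>0$ one has (\cite{DLMF}, 10.32.8)
$$
\sqrt y\,K_\nu(ay)=\frac{\sqrt\pi\,(a/2)^\nu}{\Gamma(s)}\,y^{1-s}\int_y^\infty e^{-at}(t^2-y^2)^{s-1}\,dt .
$$
Take $a=2\pi|k|/N$ and sum over $k$; the convergence is absolute. For the last claim replace $v_k$ by $(2\pi ik/N)v_k$.
\qed

Note that $\kappa c_\nu=2\sin\pi s$.

\section{Maa\ss\ cusp forms and period functions}

In this section $s\notin\Z$, and $g$ is always related to $f$ by (\ref{g}).

Let $u\in\CS_{\nu,\eta}$. The function $\|u\|$ is $\Gamma$-invariant and decays at the cusp, so it is bounded. Choose $y_0$ with $K_\nu(2\pi y_0/N)\ne0$. The $k$-th Fourier coefficient at height $y_0/|k|$ gives Hecke's bound $v_k=O(|k|^{1/2})$, and therefore
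\begin{equation}\label{hecke}
f(z)=O(|y|^{-\sigma-1}),\qquad f'(z)=O(|y|^{-\sigma-2}).
\end{equation}
Equation (\ref{S}) and its $x$-derivative give
\begin{equation}\label{axis}
u(i/y)=\eta(S)u(iy),\qquad u_x(i/y)=-y^2\eta(S)u_x(iy).
\end{equation}
Thus $u(iy)$ and $u_x(iy)$ decay rapidly at $0$ as well as at $\infty$. For real $\xi\ne0$ we may therefore define
\begin{equation}\label{H}
H(\xi)=\int_0^\infty\Big(\frac{2s}\xi\,m(y)\,u(iy)-u_x(iy)\Big)\big(y\,m(y)\big)^s\,dy,
\qquad m(y)=\frac{\xi^2}{\xi^2+y^2}.
\end{equation}
The change $(\xi,y)\mapsto(-1/\xi,1/y)$ divides $y\,m(y)$ by $\xi^2$. By (\ref{axis}) it multiplies the large bracket by $-y^2\eta(S)$. Hence
\begin{equation}\label{Hsym}
H(-1/\xi)=-\xi^{-2s}\eta(S)H(\xi)\qquad(\xi>0).
\end{equation}

\begin{lemma}\label{cauchy} {\rm (Cauchy integral)}
There is $b\in V$ such that for all real $\xi\ne0$,
$$
-\frac{c_\nu}{2\pi i}\,H(\xi)=b+\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{w^{2s}g(w)}{\xi-w}\,dw .
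$$
\end{lemma}

\prf
With $b_0=\int_0^\infty u_x(iy)y^s\,dy$ we have
$$
H(\xi)+b_0=\int_0^\infty\Big(\frac{2s}\xi\,m(y)^{s+1}u(iy)+\big(1-m(y)^s\big)u_x(iy)\Big)y^s\,dy .
$$
Insert (\ref{abel}) for $u$ and $u_x$, and integrate first over $0<y<t$. Fubini's theorem applies by (\ref{hecke}) and the exponential decay of $f$ and $f'$, because $|m(y)^{s+1}|\le1$ and $1-m(y)^s=O(y^2)$.

To evaluate the inner integrals, substitute $r^2=m(y)(t^2-y^2)$. Then $r$ runs from $t$ to $0$, and $m(r)m(y)=m(t)$. Logarithmic differentiation of this relation gives $m(y)y\,dy=-m(r)r\,dr$, so that
$$
m(y)^s(t^2-y^2)^{s-1}y\,dy=-m(r)\,r^{2s-1}\,dr .
$$
Since also $\int_0^t(t^2-y^2)^{s-1}y\,dy=\int_0^tr^{2s-1}dr$, the inner integrals are
\begin{align*}
\frac{2s}\xi\int_0^tm(y)^{s+1}(t^2-y^2)^{s-1}y\,dy&=\frac{\xi\,t^{2s}}{\xi^2+t^2},\\
\int_0^t\big(1-m(y)^s\big)(t^2-y^2)^{s-1}y\,dy&=\int_0^t\frac{r^{2s+1}}{\xi^2+r^2}\,dr .
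\end{align*}
The first is multiplied by $f(it)-f(-it)$, and the second by $f'(it)-f'(-it)=-i\frac d{dt}\big(f(it)+f(-it)\big)$. Integrate the second term by parts. The boundary terms vanish, at $0$ by (\ref{hecke}). We obtain
$$
H(\xi)+b_0=\kappa\int_0^\infty\Big(\frac{f(it)}{\xi-it}-\frac{f(-it)}{\xi+it}\Big)t^{2s}\,dt .
$$
This is the claim, because $w^{2s}g(w)=\pm i\kappa c_\nu\,t^{2s}f(\pm it)$ at $w=\pm it$.
\qed

\begin{proposition}\label{forward}
If $u\in\CS_{\nu,\eta}$, then $\psi_u$ extends to an element of $\Psi^o_{\nu,\eta}$. It is $O(\min\{1,|z|^{-2\sigma}\})$ on every sector.
\end{proposition}

\prf
Let $\ell_\theta$ be the boundary of $\Sigma_\theta$, run from $\infty e^{-i\theta}$ through $0$ to $\infty e^{i\theta}$, and consider
$$
b+\frac1{2\pi i}\int_{\ell_\theta}\frac{w^{2s}g(w)}{z-w}\,dw .
$$
The numerator is $O(|w|^{\sigma-1})$ at $0$ and exponentially small at $\infty$, locally uniformly in $\theta\in(0,\pi)$. By Cauchy's theorem the expression has one value $G_1(z)$ for all $\theta>|\arg z|$ and one value $G_2(z)$ for all $\theta<|\arg z|$. The function $G_1$ is holomorphic on $\C'$, the function $G_2$ is holomorphic on $-\C'$, and the residue at $w=z$ gives
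$$
G_1(z)-G_2(z)=z^{2s}g(z)\qquad(z\notin\R).
$$
By Lemma \ref{cauchy}, $-\frac{c_\nu}{2\pi i}H$ equals $G_1$ on the positive axis and $G_2$ on the negative axis. So (\ref{Hsym}) and the identity theorem show that
\begin{equation}\label{two}
\psi(z):=z^{-2s}G_1(z)=-\eta(S)\,G_2(-1/z)\qquad(z\in\C').
\end{equation}
It follows that $\psi+\psi|S=z^{-2s}(G_1-G_2)=g$. By Lemma \ref{algebra}(c) and (a), $\psi$ extends $\psi_u$ and solves (\ref{lewis}).

Finally fix $\theta_0<\theta<\pi$ and let $z\in\Sigma_{\theta_0}$. The distance from $z$ to $\ell_\theta$ is at least a constant times $|z|$, so $G_1(z)$ is bounded for $|z|\ge1$. Likewise, using $\ell_{\pi-\theta}$, $G_2(-1/z)$ is bounded for $|z|\le1$. The estimate now follows from (\ref{two}).
\qed

For the converse we use, for $z\in\HH^+$, the kernel
$$
p_z(w)=y^{1-s}(w-z)^{s-1}(w-\bar z)^{s-1}.
$$
It is holomorphic off the two horizontal half-lines going left from $z$ and $\bar z$. These meet $\Sigma_{\arg z}$ only in $z$ and $\bar z$, where the singularities are integrable because $\sigma>0$. For $\psi\in\Psi^o_{\nu,\eta}$ set
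$$
U_\psi(z)=\Big(\int_z^0-\int_{\bar z}^0\Big)\psi(w)p_z(w)\,dw .
$$
Here and in the next proof, a path from $z$ or $\bar z$ to $0$ or $\infty$ lies on a ray from the origin, unless it is said to be vertical.

\begin{proposition}\label{converse}
Every $\psi\in\Psi^o_{\nu,\eta}$ equals $\psi_u$ for some $u\in\CS_{\nu,\eta}$, and
\begin{equation}\label{inverse}
c_\nu\,u(z)=U_\psi(z)+\eta(S)\,U_\psi(-1/z).
\end{equation}
\end{proposition}

\prf
Put $g=\psi+\psi|S$ and define $f$ by (\ref{g}). By Lemma \ref{algebra}, $\psi=f-f|S$ and $f$ is a series (\ref{f}) with admissible coefficients. Let $u$ be the series (\ref{u}) with these coefficients. It suffices to prove (\ref{inverse}), since this implies (\ref{S}).

Fix $z\in\HH^+$ and let $\theta=\arg z$. The function $w^{2s}\psi(w)$ is $O(|w|^{2\sigma})$ on $\Sigma_\theta$. On the two edges it equals $w^{2s}g(w)-\eta(S)\psi(-1/w)$, which stays bounded as $w\to\infty$. By the Phragm\'en--Lindel\"of principle it is bounded on $\Sigma_\theta$. Hence $\psi(w)p_z(w)=O(|w|^{-2})$ as $w\to\infty$ in $\Sigma_\theta$, and Cauchy's theorem for this sector gives
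\begin{equation}\label{U1}
\Big(\int_z^\infty-\int_{\bar z}^\infty\Big)\psi(w)p_z(w)\,dw=U_\psi(z).
\end{equation}

On the two paths in (\ref{U1}) we have $p_{-1/z}(-1/w)=w^{2-2s}p_z(w)$. Indeed, each side has the form $e^{(s-1)\lambda(w)}$, where $\lambda$ is a continuous logarithm of $(w-z)(w-\bar z)/(yw^2)$ tending to $-\log y$ as $w\to\infty$. So the substitution $w\mapsto-1/w$ gives
\begin{equation}\label{U2}
\Big(\int_z^\infty-\int_{\bar z}^\infty\Big)(\psi|S)(w)p_z(w)\,dw=\eta(S)\,U_\psi(-1/z).
\end{equation}

Add (\ref{U1}) and (\ref{U2}). The integrand becomes $g\,p_z$, which is holomorphic for $|\Im w|>y$. As $g$ decays exponentially, the paths can be turned about $z$ and $\bar z$ until they are vertical. For $w=x\pm it$ with $t>y$ we have $p_z(w)=-e^{\pm\pi is}y^{1-s}(t^2-y^2)^{s-1}$, and so
$$
g(w)p_z(w)\,dw=2\sin(\pi s)\,y^{1-s}f(x\pm it)(t^2-y^2)^{s-1}\,dt .
$$
By (\ref{abel}) the sum is therefore $2\sin(\pi s)\,u(z)/\kappa=c_\nu u(z)$.
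\qed

\begin{theorem}\label{main} {\rm (Lewis transform; cf.\ \cite{DH}, Thm.~3.3)}
Let $\Re\nu>-\frac12$ and $\nu\notin\frac12+\Z$. Then $L\colon\CS_{\nu,\eta}\to\Psi^o_{\nu,\eta}$ is a linear bijection, with inverse
$$
(L^{-1}\psi)(z)=\frac1\pi\big(U_\psi(z)+\eta(S)\,U_\psi(-1/z)\big).
$$
\end{theorem}

\prf
By Proposition \ref{forward}, $L$ maps into $\Psi^o_{\nu,\eta}$. By Lemma \ref{algebra}(c), $\psi_u$ determines $f$, hence the $v_k$, hence $u$. Surjectivity and the formula follow from Proposition \ref{converse}.
\qed

\begin{remark}\label{uniform}
{\rm For $u\ne0$ the function $\psi_u$ is unbounded on $\C'$, so (\ref{growth}) cannot be required with a single constant. To see this, note that $\sigma<1$, because the eigenvalue $s(1-s)$ is positive. If $\psi_u$ were bounded, then $f$ would be bounded on $1\le x\le2$ by Lemma \ref{algebra}(c). It would then be $O(e^{-\varepsilon|y|})$ on all of $\C\setminus\R$ for some $\varepsilon>0$. By (\ref{abel}) we would have $u(z)=O(\sqrt y\,K_{\sigma-1/2}(\varepsilon y))$, which tends to $0$ as $y\to0$. But $\|u\|$ is constant on $\Gamma$-orbits, and each orbit has points of arbitrarily small height.}
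\end{remark}

\section{Comparison with the hyperfunction definition}

This section only matches (\ref{L}) with the definition $L=B\circ P^{-1}$ of \cite{DH}, which we recall. Let $s\notin\Z$. A $V$-valued hyperfunction $\alpha$ on $\mathbb P_1(\R)$ is paired with test functions by means of $dt/\pi(1+t^2)$, and its Poisson transform is
$$
P\alpha(z)=\big\langle\alpha,(1+t^2)^{1-s}p_z(t)\big\rangle .
$$
The definition presupposes Helgason's theorem (\cite{Sch}, Chap.~5). We need only the part which says that $P$ is injective and intertwines the principal series action with the action on functions on $\HH^+$. If $\alpha$ is $\eta$-automorphic, then $B\alpha=f_\alpha-f_\alpha|S$. Here $f_\alpha$ is the periodic holomorphic function on $\C\setminus\R$, with opposite limits at $\pm i\infty$, such that $(1+z^2)^sf_\alpha(z)$ represents $\alpha|_\R$. It is unique by Liouville's theorem.

\begin{proposition}\label{same} {\rm (cf.\ \cite{DH}, Lemma 3.2)}
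For $u\in\CS_{\nu,\eta}$ one has $BP^{-1}u=(\pi/c_\nu)\psi_u$.
\end{proposition}

\prf
Fix an integer $n>2\sigma+1$ and write $a_k=2\pi k/N$. For smooth $\varphi$ on $\mathbb P_1(\R)$, the function $\tilde\varphi=(1+t^2)^{s-1}\varphi$ has $\tilde\varphi^{(n)}(t)=O((1+|t|)^{2\sigma-2-n})$, with a constant controlled by the $C^n$ norm of $\varphi$. Since $|k|^\nu v_k=O(|k|^\sigma)$, the formula
$$
\langle\alpha,\varphi\rangle=\frac1\pi\sum_{k\ne0}|k|^\nu v_k\,\Big(\frac i{a_k}\Big)^n\int_\R\tilde\varphi^{(n)}(t)\,e^{ia_kt}\,dt
$$
defines a distribution on $\mathbb P_1(\R)$. Its restriction to $\R$ is $(1+t^2)^s\sum|k|^\nu e^{ia_kt}v_k$, which is represented by $(1+z^2)^sf(z)$.

For $\Re s<\frac12$, Basset's integral (\cite{DLMF}, 10.32.11) reads
$$
\int_\R p_z(t)\,e^{ia_kt}\,dt=c_\nu|k|^{-\nu}\sqrt y\,K_\nu(|a_k|y)\,e^{ia_kx}.
$$
After $n$ integrations by parts it holds for $\Re s<\frac{n+1}2$, by analytic continuation in $s$. Thus $P\alpha=(c_\nu/\pi)u$. As $P$ is injective and equivariant, $\alpha$ is $\eta$-automorphic. Hence $f_\alpha=f$ and $B\alpha=\psi_u$.
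\qed

\section{Period functions on $\R^+$}

Here any $s$ with $\sigma>0$ is allowed. Let $\Psi^\R_{\nu,\eta}$ consist of the real analytic solutions of (\ref{lewis}) on $(0,\infty)$ with
\begin{equation}\label{real}
\psi(x)=o(x^{-\min\{1,2\sigma\}})\quad(x\to0),\qquad\psi(x)=o(1)\quad(x\to\infty).
\end{equation}
For $\Re\nu\ge0$ this is the space of \cite{DH}. For $\Re\nu<0$ the condition $o(1/x)$ at $0$ stated there is too weak (Remark \ref{counter}). The argument below is a short form of the bootstrapping of \cite{LZ}, \S\S III.3--4. We write $T'=TST$.

\begin{lemma}\label{infinity}
Let $\psi$ be a real analytic solution of (\ref{lewis}) on $(0,\infty)$ which tends to $0$ at $\infty$. Then for some $R$ it continues holomorphically to the set $D$ of points at distance more than $R$ from $(-\infty,0]$. There is $v\in V$, zero if $\sigma\le\frac12$, such that $\psi(z)=z^{1-2s}v+O(|z|^{-2\sigma})$ as $z\to\infty$ in any sector.
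\end{lemma}

\prf
The Lewis equation gives
$$
h(x):=\psi(x)-\psi(x+N)=\sum_{j=1}^N(x+j)^{-2s}\eta(T'T^{j-1})^{-1}\psi\Big(1-\frac1{x+j}\Big).
$$
As $\psi$ is analytic at $1$, the function $h$ continues to $\{z\in\C':|z|>R\}$ for some $R$, with $h(z)=z^{-2s}(h_0+O(1/|z|))$. Since $\psi$ tends to $0$, we have $\psi(x)=\sum_{n\ge0}h(x+nN)$. If $\sigma\le\frac12$, then $\sum(x+nN)^{-2s}$ diverges, so $h_0=0$. In all cases the series therefore converges locally uniformly on $D$.

On $\Sigma_\theta$ one has $|z+t|\ge\cos(\theta/2)(|z|+t)$ for $t\ge0$. Comparing the series with an integral now gives the estimate, with $v=h_0/(N(2s-1))$ if $\sigma>\frac12$.
\qed

\begin{theorem} {\rm (cf.\ \cite{DH}, Thm.~4.4, and \cite{LZ}, Thm.~2)}
For $\Re\nu>-\frac12$, restriction to $(0,\infty)$ is a bijection $\Psi^o_{\nu,\eta}\to\Psi^\R_{\nu,\eta}$.
\end{theorem}

\prf
Only surjectivity needs proof. Let $\psi\in\Psi^\R_{\nu,\eta}$. Conjugation by $z\mapsto1/z$ is an automorphism of $\Gamma$ exchanging $T$ and $T'$. The function $x^{-2s}\psi(1/x)$ solves the Lewis equation for $\eta$ composed with this automorphism. By (\ref{real}) it is both $o(1)$ and $o(x^{1-2\sigma})$ at $\infty$, so Lemma \ref{infinity} applies to it with $v=0$. The lemma also applies to $\psi$. Thus in each sector $\psi$ continues to small and to large $|z|$ and obeys (\ref{growth}) there. In particular it is holomorphic on $|\arg z|<\delta$ for some $\delta>0$.

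It remains to continue $\psi$ to $\C'$. Iterating (\ref{lewis}) gives
$$
\psi(x)=\sum_\gamma(cx+d)^{-2s}\eta(\gamma)^{-1}\psi(\gamma x),
$$
where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs over the words of length $n$ in $T$ and $T'$. The entries are nonnegative. The two row sums are positive integers with total at least $n+2$, so their product exceeds $n$. Hence on $\{z\in\Sigma_\theta:M^{-1}\le|z|\le M\}$ we have, uniformly in $\gamma$,
$$
\arg\gamma z=\Im\int_1^z\frac{dw}{(aw+b)(cw+d)}=O(1/n).
$$
For large $n$ the sum therefore continues $\psi$ to the interior of this set. These sets exhaust $\C'$. By the identity theorem all the continuations agree and solve (\ref{lewis}).
\qed

\begin{remark}\label{counter}
{\rm For $0<\sigma<\frac12$ the condition at $0$ cannot be weakened to $o(1/x)$. Let $\eta$ be the character with $\eta(S)=\eta(T)=-1$, and consider the twisted Mayer operator (cf.\ \cite{LZ}, \S IV.3)
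$$
\mathcal Lh(z)=\sum_{n\ge1}(-1)^n(z+n)^{-2s}h\Big(\frac1{z+n}\Big)
$$
on the bounded holomorphic functions on $|z-1|<\frac32$. Writing $h(w)=h(0)+O(|w|)$ and pairing consecutive terms, one sees that $\mathcal Lh$ is holomorphic for $\Re z>-\frac12$ and is $O(x^{-2\sigma})$ as $x\to\infty$. The same estimate bounds $\mathcal Lh$ on a slightly larger disc, so $\mathcal L$ is compact.

The range of $1-\mathcal L^2$ thus has finite codimension. It therefore contains a trigonometric polynomial $Q\ne0$ with $Q(z+1)=-Q(z)$, say $Q=h-\mathcal L^2h$. This equation continues $h$ to $\Re z>-\frac12$. Put $\psi(x)=-\mathcal Lh(x)-x^{-2s}h(1/x)$. The identity $\mathcal L\phi(x)+\mathcal L\phi(x+1)=-(x+1)^{-2s}\phi(\frac1{x+1})$, applied to $\phi=h$ and to $\phi=\mathcal Lh$, gives
$$
\psi(x+1)=\mathcal Lh(x),\qquad(x+1)^{-2s}\psi\Big(\frac x{x+1}\Big)=x^{-2s}h(1/x).
$$
So $\psi$ solves (\ref{lewis}) and tends to $0$ at $\infty$. Near $0$ it equals $-x^{-2s}Q(1/x)+O(1)$, which is $o(1/x)$ but unbounded.}
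\end{remark}

\end{document}
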